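# The number of events per variable needed for Cox regression, with or without ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample sizes for Cox regression are commonly judged by the number of events per variable, a criterion that rests on simulation. We prove a finite-sample version of it. Let $m$ be the expected number of observed failures, where a failure at a mass point is discounted by the conditional probability of surviving that point. We first show that no estimator of a $p$-dimensional coefficient has local minimax squared error of smaller order than $\min(1,p/m)$, even if the baseline is known. We then show that Cox's exact partial likelihood estimator exists and attains this order once $m$ exceeds a constant multiple of $p$. The constant does not depend on the baseline, the ties or the proportion censored. For Gaussian covariates it is also free of the signal strength $B$, provided $B\le\sqrt p$. Finally, for uncensored and untied data with Gaussian covariates and $B\le e^p$, the sample size needed for the estimator to exist has order $p+\sqrt{Bp}$.

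## 1 Introduction

Suppose that $n$ individuals are followed until failure or censoring, and that $p$ covariates are recorded for each at entry. The Cox model relates failure to the covariates through a coefficient vector, which is estimated by maximizing a partial likelihood (Cox, 1972, 1975). Before fitting the model, one must decide whether the data can support $p$ coefficients. The customary answer counts failures rather than individuals and asks for about ten events per variable.

This rule is based on simulations such as those of Peduzzi et al. (1995). Later work argued that it can be relaxed (Vittinghoff and McCulloch, 2007), that it is inadequate for rare binary covariates (Ogundimu et al., 2016), or that it should give way to criteria based on shrinkage (Riley et al., 2019). Coolen et al. (2017) noted the absence of a theory predicting the required number of events and gave a nonrigorous replica analysis, which Massa et al. (2023) extended to censored data. Ye et al. (2022) derived a phase transition for existence of the estimator and characterized its limiting error. These last three works take Gaussian covariates and continuous failure times. They let $p/n$ converge while the baseline, the censoring and the signal strength stay fixed. The number of events is then proportional to $n$, so the results do not say which count matters when events are rare.

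More is known for generalized linear models. Let $B$ denote the standard deviation of the linear predictor. For logistic regression with Gaussian covariates, no intercept and $B\ge1$, Chardon et al. (2024) showed that the maximum likelihood estimator needs a sample of order $Bp$. Chen and Mazumdar (2026) refined the error bound, and Chardon et al. (2026) bounded the likelihood ratio statistic. For Poisson regression, Lerasle and Roche (2026) obtained the asymptotic risk bound under a sample size condition that is exponential in $B^2$. We know of no corresponding result for the Cox estimator. Its likelihood is not a sum of independent terms, its exponential weights are heavy tailed, and with ties each factor is normalized by a sum over subsets.

This paper gives three results. First, we identify an effective number of events $m$ and prove a lower bound for all estimators in terms of $p/m$. Second, we prove a matching upper bound for the exact Cox estimator, uniformly over continuous, discrete and mixed baselines and over arbitrarily heavy censoring. Third, we find the order of the sample size needed for existence under very strong signals, for uncensored and untied data. Section 2 sets out the model and the estimator, Section 3 gives the lower bound, and Section 4 gives the upper bounds. Proofs not given in the text are in the Supplementary Material that follows Section 5.

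## 2 Background

In this section we define the model, state two assumptions, and recall the estimator.

### 2.1 The Cox model

Let $L\in\mathbb R^p$ be the covariates, $T\in(0,\infty]$ the failure time and $C\in[0,\infty]$ the censoring time. We observe $n$ independent copies of $(L,X,\Delta)$, where $X=T\wedge C$ and $\Delta=I(T\le C,\ T<\infty)$.

The baseline is a Borel measure $A$ on $(0,\infty)$ that is finite on bounded sets, with atoms $\delta A(u)$ and atomless part $A^c$. For $y\in\mathbb R$ put
$$
q(u\mid y)=\frac1{1+e^{y}\delta A(u)},\qquad S(u\mid y)=\exp\{-e^{y}A^c(0,u]\}\prod_{v\le u}q(v\mid y).
$$

**Definition 1.** The Cox model holds with coefficient $\beta_0$ if $T$ and $C$ are independent given $L$ and $\mathbb P(T>u\mid L)=S(u\mid\eta)$, where $\eta=\beta_0^\top L$.

This is the model of Cox (1972), with proportional hazards away from the atoms and proportional odds at them. The number $q(u\mid\eta)$ is the probability of surviving time $u$ given survival until just before $u$. At atoms and elsewhere,
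$$
\mathbb P(T\in du\mid L)=e^{\eta}S(u\mid\eta)\,A(du).\tag{1}
$$

### 2.2 The censoring and the covariates

**Assumption 1.** There are $\kappa\in(0,1]$ and a random variable $C^\circ\in[0,\infty]$ such that, almost surely,
$$
\kappa\,\mathbb P(C^\circ\ge u)\le \mathbb P(C\ge u\mid L)\le \mathbb P(C^\circ\ge u)\qquad\text{for all }u>0.
$$

Any censoring that is independent of $L$ satisfies this with $\kappa=1$. Covariate-dependent censoring satisfies it under the usual condition that $C\le\tau$ and $\mathbb P(C=\tau\mid L)\ge\kappa$. In both cases failures may be arbitrarily rare.

The model and the estimator are equivariant under invertible affine maps of $L$, so we take $\mathbb EL=0$ and $\mathbb ELL^\top=I_p$. Write $|\cdot|$ for the Euclidean norm. Put $B=|\beta_0|$ and $b=\max(1,B)$, and let $\omega$ be a unit vector with $\beta_0=B\omega$.

**Assumption 2.** One of the following holds.

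* **(G)** $L$ is Gaussian.
* **(M)** For some $\nu\ge1$,
$$\sup_{|v|=1}\mathbb E(v^\top L)^4\le\nu,\qquad \mathbb Ee^{|L|^2/\nu}\le e^p,\qquad \mathbb Ee^{\eta^2/\nu}\le2.$$

Condition (G) leaves $B$ unrestricted. Condition (M) bounds $B$ but covers all sub-Gaussian covariates, including independent binary ones with prevalences bounded away from zero and one.

Throughout, $c$ and $K$ are positive constants that depend only on $\kappa$ and, under (M), on $\nu$. They may change between lines unless subscripted. We write $x\lesssim y$ for $x\le Ky$, and $x\asymp y$ when this holds in both directions. Errors are measured by
$$
\|h\|^2=|h_\perp|^2+(\omega^\top h)^2/b^2,\qquad h_\perp=h-(\omega^\top h)\omega .
$$
For $B\le1$, $\|h\|$ is the standard deviation of the error in the linear predictor. For $B>1$, the component along $\beta_0$ is measured relative to $B$.

### 2.3 Estimator review

Let $u_1<u_2<\cdots$ be the distinct observed failure times. Let $R_j=\{i:X_i\ge u_j\}$ be the risk set at $u_j$ and $D_j$ the set that fails then. For $D\subseteq R_j$ of the same size as $D_j$, define
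$$
Q_{j,\beta}(D)=\frac{\exp(\sum_{i\in D}\beta^\top L_i)}{\sum_{D'\subseteq R_j:\,|D'|=|D_j|}\exp(\sum_{i\in D'}\beta^\top L_i)}.
$$
The exact Cox estimator $\widehat\beta$ maximizes $\prod_jQ_{j,\beta}(D_j)$, and we say that it *exists* if there is a unique maximizer. Without ties it is the usual Cox estimator. We work with the concave function
$$
\ell(h)=\sum_j\log\frac{Q_{j,\beta_0+h}(D_j)}{Q_{j,\beta_0}(D_j)} .
$$

For fixed $p$ and a continuous baseline, $\widehat\beta$ is asymptotically normal (Tsiatis, 1981; Andersen and Gill, 1982). For growing $p$, the available nonasymptotic bounds concern penalized estimators with continuous baselines and bounded covariates (Huang et al., 2013; Kong and Nan, 2014). Xia et al. (2021) prove normality of a debiased estimator under a condition that forces $p\log p=o(\sqrt n)$.

## 3 The information bound

In this section we define the quantity that plays the role of sample size and show that it limits every estimator.

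### 3.1 The effective number of events

**Definition 2.** The effective number of events is $m=n\,\mathbb E\{\Delta\,q(X\mid\eta)\}$, which we assume is positive.

**Example 1 (Continuous).** If $A$ has no atoms, then $q=1$ and $m$ is the expected number of observed failures.

**Example 2 (Discrete).** Suppose $A$ has a single atom, which precedes all censoring. The model is logistic regression with an unknown intercept, $\widehat\beta$ is the conditional maximum likelihood estimator, and $m=n\mathbb E\{q(1-q)\}$.

More generally, let $A$ be concentrated on $k_A$ points. Since $\int q(1-q)\,dy=1$ at each atom, condition (G) gives $m\le nk_A/(B\sqrt{2\pi})$. Under heavy ties, the raw number of failures can therefore greatly exceed $m$.

The discount has a classical meaning. Under (G), with bounded follow-up independent of $L$, the efficient score of Baer (2026, Theorem 2) has variance $m/n$ in each unit direction orthogonal to $\beta_0$.

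### 3.2 The lower bound

Let $\mathbb P_h$ denote the law of the sample with coefficient $\beta_0+h$, keeping $A$ and the law of $(L,C)$ fixed.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold, $p\ge2$ and $t\ge1$. Let $\widetilde\beta$ be any estimator, possibly depending on $\beta_0$, $A$ and the law of $(L,C)$. Then there is $h\perp\omega$ with $|h|\le1$ such that*
$$
\mathbb P_h\left[\|\widetilde\beta-\beta_0-h\|^2\ge c\min\Big\{1,\frac{p+t}{m}\Big\}\right]\ge\frac{e^{-t}}4 .
$$

The proof bounds the Kullback–Leibler divergence on average over a hypercube. The theorem shows that additional censored individuals cannot compensate for a shortage of events.

## 4 Finite-sample estimation

In this section we show that the Cox estimator attains the bound of Theorem 1.

### 4.1 The Cox estimator

Put $k_A=\infty$ unless $A$ is concentrated on finitely many points, and define
$$
d=\min\Big\{k_A,\ b^2,\ b\sqrt{\log(en/m)}\Big\}.
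$$

**Theorem 2.** *Suppose Assumptions 1 and 2 hold. Let $t\ge1$ and $s=p+t+\log b$. If $m\ge K(s+d)$, then with probability at least $1-e^{-t}$,*
$$
\ell(h)\le Ks-c\,m\|h\|^2\qquad\text{for all }\|h\|\le1,\tag{2}
$$
*the estimator $\widehat\beta$ exists, and*
$$
\|\widehat\beta-\beta_0\|^2\le \frac{Ks}{m},\qquad \ell(\widehat\beta-\beta_0)\le Ks .
$$

The terms $d$ and $\log b$ are bounded under (M), and they are at most $p$ under (G) with $B\le\sqrt p$. Theorems 1 and 2 then give the events-per-variable rule.

**Corollary 1.** *Suppose Assumption 1 holds, together with either (M), or (G) and $B\le\sqrt p$. Let $p\ge2$, $t\ge1$ and $0<\epsilon<c$. If $m\ge K(p+t)/\epsilon^2$, then $\|\widehat\beta-\beta_0\|\le\epsilon$ with probability at least $1-e^{-t}$. If $m\le c(p+t)/\epsilon^2$, then no estimator has error at most $\epsilon$ with probability above $1-e^{-t}/4$ at every coefficient within Euclidean distance one of $\beta_0$.*

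**Example 3 (Continuous).** With Gaussian covariates, independent censoring and $B\le\sqrt p$, the constants are absolute. A fixed number of expected events per variable gives a fixed accuracy, whatever the baseline hazard and the ratio $n/m$.

**Example 4 (Discrete).** In logistic regression under (G), we have $d=1$. If the intercept is zero, then $m\asymp n/b$, and the condition becomes $n\gtrsim b(p+t+\log b)$. Apart from $\log b$, this is the sharp condition of Chardon et al. (2024). Theorem 2 also covers every other intercept, and hence rare outcomes in growing dimension.

### 4.2 Likelihood inequalities

We obtain (2) from a bound at each fixed $h$ and a bound on one average of $\ell$. No uniform control of the score or the Hessian is needed.

Let $\mathcal E$ be the $\sigma$-field generated by the covariates and the variables that determine censoring; see Section A.1. Let $\ell_{ii'}$ be the function $\ell$ computed from individuals $i$ and $i'$ alone. This is the matched-pair likelihood ratio of Holt and Prentice (1974). The first result needs neither assumption.

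**Proposition 1.** *For every $\mathcal E$-measurable family $\mathcal P$ of disjoint pairs,*
$$
\mathbb E\big(e^{\ell(h)/4}\mid\mathcal E\big)\le\prod_{\{i,i'\}\in\mathcal P}\Big\{\mathbb E\big(e^{\ell_{ii'}(h)/3}\mid\mathcal E\big)\Big\}^{3/4}.
$$

Pairing individuals with similar risk and similar follow-up gives the following bound.

**Proposition 2.** *Under Assumptions 1 and 2, if $m\ge Kd$, then for every $h$,*
$$\mathbb Ee^{\ell(h)/4}\le\exp\{-c\,m\min(1,\|h\|^2)\}.$$

For $M>0$, let $\mu_M$ be the centered Gaussian law with variance $1/(Mb^2)$ along $\omega$ and variance $1/M$ in each orthogonal direction.

**Proposition 3.** *Under Assumptions 1 and 2, if $t\ge1$ and $m\ge K(p+t)$, then $\int\ell\,d\mu_m\ge-K(p+t)$ with probability at least $1-e^{-t}/2$.*

The next lemma combines the two bounds. It inserts an affinity into the variational formula for relative entropy, as in Zhang (2006), and smooths a convex loss by random perturbation, as in Audibert and Catoni (2011).

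**Lemma 1.** *Suppose $M>0$, $0<\gamma\le1$, and $\mathbb Ee^{\ell(h)/4}\le\exp\{-\gamma M\min(1,\|h\|^2)\}$ for every $h$. Then with probability at least $1-e^{-t}/2$, simultaneously for all $\|h\|\le1$,*
$$
\ell(h)+\frac\gamma2M\|h\|^2\le-\int\ell\,d\mu_M+4p\log(8/\gamma)+16\log b+8(t+\log2).
$$

*Proof of Theorem 2.* Propositions 2 and 3 and Lemma 1 give (2). If $m/s$ is large enough, (2) makes $\ell$ negative on $\{\|h\|=1\}$. Since $\ell$ is concave and $\ell(0)=0$, it is also negative outside this sphere, so a maximizer exists. If there were two maximizers, the analytic function $\ell$ would be constant on the line through them, which is impossible. Both bounds follow from (2) because $\ell(\widehat\beta-\beta_0)\ge0$. ∎

### 4.3 Very strong signals

Some condition involving $b$ is necessary, because under a very strong signal individuals fail nearly in order of risk. The next theorem locates the transition for complete, untied data.

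**Theorem 3.** *Suppose (G) holds, $C=\infty$, and $A$ is atomless with infinite total mass. For each $\alpha\in(0,1)$ there is $K_\alpha$, depending only on $\alpha$, with the following properties.*

*(i) If $B\le e^p$ and $n\ge K_\alpha(p+\sqrt{Bp})$, then with probability at least $1-\alpha$ the estimator exists and*
$$\|\widehat\beta-\beta_0\|^2\le K_\alpha\,p\max(1/n,\,B/n^2).$$

*(ii) If $p\ge K_\alpha$ and $n\le(p+\sqrt{Bp})/K_\alpha$, then the estimator exists with probability at most $\alpha$.*

The corresponding order for logistic regression is $bp$. In the present setting $m=n$ and $d\le b$. Taking $p$ to be a small fixed fraction of $n$ in (ii) shows that the requirement $m\gtrsim b$ in Theorem 2 cannot be weakened in order.

## 5 Discussion

The results determine, up to constants, how many events per variable Cox regression needs. They also show how to count events when there are ties. Each failure counts in proportion to the chance that the individual would have survived that time.

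Several limits should be kept in mind. Our constants are not optimized and do not support the particular number ten. Under (M) they depend on the kurtosis, which is consistent with the findings of Ogundimu et al. (2016) on rare binary covariates. We have not shown that the term $\log b$ is necessary, and we have shown that $d$ has the right order only in the setting of Theorem 3. The lower bound concerns the total error, and the single component along $\beta_0$ may be estimable more accurately, as Chen and Mazumdar (2026) show for logistic regression. Time-varying covariates and censoring outside Assumption 1 are not treated.

---

# Supplementary Material

## A Preliminary results

### A.1 Notation

Put $Z=\omega^\top L$ and $N=|L_\perp|^2+Z^2/b^2$. Integrals over $(0,\infty]$ are taken over $(0,\infty)$. Define
$$
\iota(y,x)=\int_{(0,x]}q(u\mid y)\,e^yS(u\mid y)\,A(du)\in[0,1],\qquad \bar\iota(y)=\mathbb E\,\iota(y,C^\circ).
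$$
By (1), $m=n\mathbb E\,\iota(\eta,C)$. Hence $\widetilde{\mathbb E}f=n\mathbb E\{\iota(\eta,C)f\}/m$ is an expectation. Fubini's theorem and Assumption 1 give
$$
\kappa\,\bar\iota(\eta)\le\mathbb E\{\iota(\eta,C)\mid L\}\le\bar\iota(\eta).\tag{A.1}
$$

Only the law of the data matters. We may therefore generate $C_i$ by applying its conditional quantile function to a uniform variable $U_i$ independent of $(L_i,T_i)$. Let $\mathcal E$ be generated by all the $(L_i,U_i)$.

Under Assumption 1, apply to the same $U_i$ the quantile function of the law with $\mathbb P(C^-\ge u)=\kappa\mathbb P(C^\circ\ge u)$ for $u>0$. This gives $C_i^-\le C_i$, with $C_i^-$ independent of $L_i$ and $\mathbb E\,\iota(y,C_i^-)=\kappa\bar\iota(y)$.

### A.2 The likelihoods

The first lemma is the defining property of the partial likelihood (Cox, 1975).

**Lemma A.1.** *Let $\mathcal G_j$ be generated by $\mathcal E$, $(u_l,D_l)_{l<j}$, $u_j$ and $|D_j|$. If there is a $j$th failure time, then $D_j$ has conditional law $Q_{j,\beta_0}$ given $\mathcal G_j$. Consequently $\mathbb E\{\prod_jg_j(D_j)\mid\mathcal E\}=1$ whenever each $g_j\ge0$ is $\mathcal G_j$-measurable and has mean one under $Q_{j,\beta_0}$.*

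*Proof.* Condition on $\mathcal E$ and $(u_l,D_l)_{l<j}$. Put $u_0=0$, and let $F$ be the set of individuals not yet observed to fail. For $u>u_{j-1}$ and nonempty $D\subseteq\{i\in F:C_i\ge u\}$, equation (1) shows that the probability of $\{u_j\in du,\ D_j=D\}$ is
$$
\prod_{i\in F}\frac{S(u\wedge C_i\mid\eta_i)}{S(u_{j-1}\wedge C_i\mid\eta_i)}\;\delta A(u)^{|D|-1}A(du)\prod_{i\in D}e^{\eta_i},
$$
with $0^0=1$. Given $u$ and $|D|$, only the last product depends on $D$. The second claim follows by iterated conditioning. ∎

For one individual, put $\phi(w)=-\log S(X\mid\eta+w)$. Given $\mathcal E$, the log likelihood ratio of $(X,\Delta)$ for the predictor $\eta+w$ against $\eta$ is $\Delta w-\phi(w)+\phi(0)$.

**Lemma A.2.** *We have $0\le\phi''(w')\le e^{|w'-w|}\phi''(w)$. If the true predictor is $\eta+w$, then conditionally on $\mathcal E$, for all integers $k\ge1$,*
$$
\mathbb E\phi'(w)=\mathbb E\Delta,\qquad \mathbb E\phi''(w)=\iota(\eta+w,C),\qquad \mathbb E\{\phi''(w)^k\}\le k!\,\iota(\eta+w,C).
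$$

*Proof.* Put $y=\eta+w$ and suppress it in $q$ and $S$. Differentiation gives
$$\phi'(w)=\int_{(0,X]}e^yq\,dA,\qquad \phi''(w)=\int_{(0,X]}e^yq^2\,dA.$$
The logarithmic derivative of $e^yq^2$ in $y$ is $2q-1\in[-1,1]$, which proves the first claim. The two means follow from (1), the identity $S(u-)q(u)=S(u)$, and $\mathbb P(X\ge u\mid\mathcal E)=S(u-)I(u\le C)$.

Let $\lambda(du)=I(u\le C)e^yq(u)^2A(du)$. Ordering the variables of integration gives
$$
\mathbb E\{\phi''(w)^k\}\le k!\int_{v_1\le\dots\le v_k}S(v_k-)\,\lambda(dv_1)\cdots\lambda(dv_k).
$$
By (1), $\int_{[v,\infty)}S(u-)\lambda(du)\le S(v-)$. Integrating out $v_k,\dots,v_2$ in turn leaves at most $k!\,\iota(y,C)$. ∎

### A.3 Comparison with pairs

Define
$$V(y_1,y_2,x)=\int_{(0,x]}S(u\mid y_1)S(u\mid y_2)\,A(du).$$
For two independent individuals with predictors $y_1$ and $y_2$, the number $e^{y_1}V(y_1,y_2,x)$ is the probability that the first fails by time $x$ and strictly before the second.

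**Lemma A.3.** *If $|y_1-y|\le r$ and $|y_2-y|\le r$, then $e^{y_1}V(y_1,y_2,x)\ge c_r\,\iota(y,x)$, where $c_r>0$ depends only on $r$. Moreover, for an absolute constant $K_0$,*
$$
\iota(y',x)\le e^{K_0(1+|y'-y|)}\iota(y,x).\tag{A.2}
$$

*Proof.* Write $S=S(\cdot\mid y)$ and $q=q(\cdot\mid y)$, and let $F$ be the failure distribution at $y$. Let $J$ be the set of finite $u\in(0,x]$ with $S(u-)\ge1/2$.

We first show that $\iota(y,x)\le3\int_Jq\,dF$. This is clear if $J$ is the whole range. Otherwise $J=(0,v]$ with $S(v)\le1/2$. On $J$ we have $q(u)\ge S(u)\ge S(v)$, so
$$\int_Jq\,dF\ge S(v)\{1-S(v)\}\ge S(v)/2.$$
The integral over the rest of the range is at most $S(v)$, which proves the claim.

Now let $a=e^r$. For $z\ge0$ we have $1+az\le(1+z)^a$ and $1+az\le a(1+z)$. Hence, for $u\in J$ and $k=1,2$,
$$
S(u\mid y_k)\ge S(u\mid y+r)\ge S(u-)^a\,q(u)/a\ge2^{-a}q(u)/a .
$$
Using $q\ge S$, we obtain $e^{y_1}V(y_1,y_2,x)\ge a^{-3}4^{-a}\int_Jq\,dF$. This proves the first assertion.

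Since $S\le q$ at every predictor, $\iota(y_1,x)\ge e^{y_1}V(y_1,y_1,x)$. Thus $\iota(y_1,x)\ge c_1\iota(y,x)$ whenever $|y_1-y|\le1$, and iteration gives (A.2). ∎

Taking expectations shows that (A.2) also holds for $\bar\iota$.

### A.4 The covariates

**Lemma A.4.** *Under Assumptions 1 and 2, there is $K_2$ such that*
$$
\widetilde{\mathbb E}\,e^{N/K_2}\le e^{K_2p}.\tag{A.3}
$$
*There are also finitely many disjoint cells $\mathcal C_k\subseteq\mathbb R^p$ and numbers $y_k$ with these properties:*

* *(a) $|\eta-y_k|\lesssim1$ when $L\in\mathcal C_k$.*
* *(b) If $L,L'$ are independent and each is conditioned to lie in $\mathcal C_k$, then $W=h^\top(L-L')$ satisfies $\mathbb E\min(1,W^2)\gtrsim\min(1,\|h\|^2)$ for every $h$.*
* *(c) $n\sum_k\mathbb P(L\in\mathcal C_k)\bar\iota(y_k)\gtrsim m$.*
* *(d) $\sum_k\iota(y_k,\infty)\lesssim d$.*

*Proof.* Let $\bar m=\mathbb E\bar\iota(\eta)$, so that $\kappa\bar m\le m/n\le\bar m$ by (A.1). To prove (b), it suffices to find a scale $\sigma\ge\|h\|$ with $\mathbb EW^2\gtrsim\sigma^2$ and $\mathbb EW^4\lesssim\sigma^4$. The Paley–Zygmund inequality then gives $\mathbb P(|W|\ge c\sigma)\ge c$.

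*Case (G).* Restricting to $|Z|\le1/b$ and using (A.2) gives $\bar m\gtrsim\bar\iota(0)/b$. If $K_1\ge8K_0$ and $|z|>K_1b$, then $\bar\iota(Bz)\le e^{K_0+z^2/8}\bar\iota(0)$. For a large absolute constant $K_1$, therefore,
$$
\mathbb E\{\bar\iota(\eta)e^{Z^2/4};\,|Z|>K_1b\}\le4e^{K_0}\bar\iota(0)e^{-K_1^2b^2/8}\le\bar m/4.\tag{A.4}
$$
It follows that $\mathbb E\{\bar\iota(\eta)e^{Z^2/(4b^2)}\}\lesssim\bar m$. The vector $L_\perp$ is independent of $Z$, and $\mathbb Ee^{|L_\perp|^2/4}=2^{(p-1)/2}$. Together with (A.1), this gives (A.3).

Put $z_*=\min\{K_1b,\sqrt{2\log(8n/m)}\}$. Either (A.4), or the Gaussian tail bound with $\bar\iota\le1$, shows that
$$\mathbb E\{\bar\iota(\eta);\,|Z|\le z_*\}\ge3\bar m/4.$$
Take the cells $\{k/b\le Z<(k+1)/b\}$, for integer $k$, that meet $\{|Z|\le z_*\}$, and put $y_k=Bk/b$. Then (a) holds, and (c) follows from (A.2).

On each cell, the density of $bZ$ varies by a factor of at most $e^{K_1+1}$ over a unit interval. The conditional variance of $Z$ is thus of order $b^{-2}$. Independence of $L_\perp$ now gives $\mathbb EW^2\gtrsim\|h\|^2$ and $\mathbb EW^4\lesssim\|h\|^4$, which proves (b).

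There are at most $2bz_*+2$ cells, and $\iota\le1$. This proves (d) except for the bound by $k_A$. If $B<1$, the number of cells is bounded. If $B\ge1$, then $y_k=k$, and each atom $u$ contributes at most
$$\sum_{k\in\mathbb Z}q(u\mid k)\{1-q(u\mid k)\}\le\sum_{k\in\mathbb Z}e^{-|k+\log\delta A(u)|}\le3.$$

*Case (M).* By (A.2) and the moment condition on $\eta$, we have $\bar m\asymp\bar\iota(0)$. The Cauchy–Schwarz inequality gives
$$\mathbb E\{\bar\iota(\eta)e^{|L|^2/(2\nu)}\}\lesssim\bar\iota(0)e^{p/2}.$$
Since $N\le|L|^2$, this proves (A.3).

Take the single cell $\{|\eta|\le r\}$, with $y_1=0$. Before conditioning, $\mathbb EW^2=2|h|^2$ and $\mathbb EW^4\le16\nu|h|^4$. For a large $r$ depending only on $\nu$, the cell has probability at least $1/2$. By Cauchy–Schwarz we may also arrange that the event that $L$ or $L'$ lies outside the cell contributes at most $|h|^2$ to $\mathbb EW^2$. Thus (b) holds with $\sigma=|h|$. Properties (a), (c) and (d) are immediate. ∎

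## B Proof of Theorem 1

Condition on $\mathcal E$ and expand $\phi(0)$ about $w$. Lemma A.2 and (A.2) show that the Kullback–Leibler divergence of predictor $\eta+w$ from predictor $\eta$ is at most
$$
\tfrac12w^2e^{|w|}\iota(\eta+w,C)\lesssim w^2e^{K|w|}\iota(\eta,C).
$$
Put $p'=p-1$. Let $h=\sigma\sum_{k\le p'}\epsilon_kv_k$, where the $v_k$ form an orthonormal basis of $\omega^\perp$ and the $\epsilon_k$ are independent uniform signs. Given $L$, the variable $w=h^\top L$ is a Rademacher sum with variance at most $\sigma^2N$. By Cauchy–Schwarz,
$$\mathbb E_\epsilon\, w^2e^{K|w|}\lesssim\sigma^2Ne^{K^2\sigma^2N}.$$

Choose a small constant $c_2\le1$. If $\sigma^2\le c_2/p$, then $Ne^{K^2\sigma^2N}\le2K_2p\,e^{N/(K_2p)}$. Jensen's inequality and (A.3) give $\widetilde{\mathbb E}e^{N/(K_2p)}\le e^{K_2}$. Hence
$$
\mathbb E_\epsilon\,\mathrm{KL}(\mathbb P_h\,\|\,\mathbb P_0)\le K_3\,mp\,\sigma^2 ,\tag{B.1}
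$$
and every such $h$ has $|h|\le1$.

*Suppose $p\le33t$.* Take $\sigma^2=\min\{c_2/p,\ t/(K_3mp)\}$. Some vertex $h$ has divergence at most $t$, and $|h|^2\gtrsim\min\{1,(p+t)/m\}$. The Bretagnolle–Huber inequality states that
$$\mathbb P_0(E)+\mathbb P_h(E^c)\ge\tfrac12\exp\{-\mathrm{KL}(\mathbb P_h\,\|\,\mathbb P_0)\}$$
for every event $E$. Take $E=\{\|\widetilde\beta-\beta_0\|\ge|h|/2\}$. Under one of the two laws, the error is then at least $|h|/2$ with probability at least $e^{-t}/4$.

*Suppose $p>33t$.* Take $\sigma^2=\min\{c_2/p,\ 1/(64K_3m)\}$, so that (B.1) is at most $p'/32$. Estimate $\epsilon_k$ by the sign of $v_k^\top(\widetilde\beta-\beta_0)$, and let $E$ be the event that at most $p'/4$ signs are wrong.

If the data come from $\mathbb P_0$ independently of $\epsilon$, Hoeffding's inequality bounds the probability of $E$ by $e^{-p'/8}$. When the data come from $\mathbb P_h$, the data processing inequality therefore bounds the probability of $E$, averaged over $\epsilon$, by
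$$
\frac{p'/32+\log2}{p'/8}<\frac12 ,
$$
since $p'\ge33$. Outside $E$, the squared error is at least $p'\sigma^2/4\gtrsim\min\{1,(p+t)/m\}$. ∎

## C Proofs for Section 4.2

### C.1 Proof of Proposition 1

At time $u_j$, call two subsets of $R_j$ equivalent if one is obtained from the other by exchanging the members of some pairs of $\mathcal P$ contained in $R_j$. Write $[D]$ for the class of $D$. Say that such a pair is *split* by $D$ if exactly one of its members belongs to $D$. The product form of $Q_{j,\beta}$ gives
$$
Q_{j,\beta}(D)=Q_{j,\beta}([D])\prod_{\substack{\{i,i'\}\text{ split by }D\\ i\in D}}\frac{e^{\beta^\top L_i}}{e^{\beta^\top L_i}+e^{\beta^\top L_{i'}}}.
$$
Each pair is split by at most one $D_j$. Its likelihood ratio at that time is $e^{\ell_{ii'}(h)}$, and $\ell_{ii'}=0$ if it is never split. Therefore
$$
e^{\ell(h)}=\Gamma\prod_{\mathcal P}e^{\ell_{ii'}(h)},\qquad\Gamma=\prod_j\frac{Q_{j,\beta_0+h}([D_j])}{Q_{j,\beta_0}([D_j])}.
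$$
Lemma A.1 gives $\mathbb E(\Gamma\mid\mathcal E)=1$, and the $\ell_{ii'}(h)$ are independent given $\mathcal E$. Hölder's inequality with exponents $4$ and $4/3$ completes the proof. ∎

### C.2 Proof of Proposition 2

Use the cells of Lemma A.4. Put $\xi_i=\iota(y_k,C_i^-)$ if $L_i\in\mathcal C_k$, and $\xi_i=0$ if $L_i$ lies in no cell.

Consider two individuals $i,i'$ in the same cell, and let $W=h^\top(L_i-L_{i'})$. Let $\theta$ and $\theta'$ be the values of the logistic function at $\eta_i-\eta_{i'}$ and at $\eta_i-\eta_{i'}+W$. Given $\mathcal E$, the pair is split with probability
$$
\pi=(e^{\eta_i}+e^{\eta_{i'}})V(\eta_i,\eta_{i'},C_i\wedge C_{i'})\gtrsim\min(\xi_i,\xi_{i'}),
$$
by Lemma A.3 and property (a). Given a split, $i$ is the one who fails with probability $\theta$. Thus
$$
\mathbb E(e^{\ell_{ii'}(h)/3}\mid\mathcal E)=1-\pi\big\{1-\theta^{2/3}\theta'^{1/3}-(1-\theta)^{2/3}(1-\theta')^{1/3}\big\}.
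$$
The arithmetic–geometric mean inequality gives
$$\tfrac23x+\tfrac13x'-x^{2/3}x'^{1/3}\ge\tfrac13(\sqrt x-\sqrt{x'})^2.$$
So the expression in braces is at least $(\theta-\theta')^2/12$. This is at least $c\min(1,W^2)$, because $|\eta_i-\eta_{i'}|\lesssim1$.

Condition on the cell memberships and the $C_i^-$, and choose pairs within cells using only this information. The covariates remain independent, each with the law of $L$ given its cell. Write $\rho=\min(1,\|h\|^2)$. Proposition 1 and property (b) yield
$$
\mathbb Ee^{\ell(h)/4}\le\mathbb E\exp\Big\{-c\rho\sum_{\mathcal P}\min(\xi_i,\xi_{i'})\Big\}.\tag{C.1}
$$

Within each cell, sort the $\xi_i$ in decreasing order and pair the first with the second, the third with the fourth, and so on. The sum of the pair minima is at least half the sum of all values except the largest. By property (d),
$$\sum_{\mathcal P}\min(\xi_i,\xi_{i'})\ge\frac12\Big(\sum_i\xi_i-Kd\Big).$$
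The $\xi_i$ are independent and lie in $[0,1]$, and $n\mathbb E\xi_1\gtrsim m$ by property (c). For $0\le\lambda\le1$ we have $\mathbb E\exp(-\lambda\sum_i\xi_i)\le\exp(-\lambda n\mathbb E\xi_1/2)$. So (C.1) is at most $\exp\{-c\rho(m-Kd)\}$, which gives the result. ∎

### C.3 Proof of Proposition 3

Write $\mu=\mu_m$ and $w_i=h^\top L_i$. Let
$$\ell^F(h)=\sum_i\{\Delta_iw_i-\phi_i(w_i)+\phi_i(0)\}$$
be the full log likelihood ratio with the baseline held fixed. A change of measure, followed by Lemma A.1 at the coefficient $\beta_0+h$, gives
$$\mathbb Ee^{\ell^F(h)-\ell(h)}\le\mathbb E_he^{-\ell(h)}=1.$$
By the inequalities of Jensen and Markov, with probability at least $1-e^{-t}/6$,
$$
\int(\ell^F-\ell)\,d\mu\le\log\int e^{\ell^F-\ell}d\mu\le t+\log6.\tag{C.2}
$$

Under $\mu$, the variable $w_i$ is centered Gaussian with variance $v_i=N_i/m$. Put $H_i=\phi_i''(0)$. Terms linear in $w_i$ integrate to zero, so Lemma A.2 gives
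$$
-\int\ell^Fd\mu\le\frac12\sum_iH_i\int w_i^2e^{|w_i|}d\mu\le2\sum_iH_iv_ie^{v_i}.\tag{C.3}
$$

If $v_i\le1$, the moment bounds in Lemma A.2 give $\mathbb E(e^{H_iv_i/2}\mid\mathcal E)\le1+\iota(\eta_i,C_i)v_i$. By independence, Jensen's inequality and (A.3),
$$
\mathbb E\exp\Big(\frac12\sum_{i:\,v_i\le1}H_iv_i\Big)\le\exp(\widetilde{\mathbb E}N)\le e^{K_2^2p}.
$$
These terms of (C.3) therefore sum to at most $K(p+t)$ with probability at least $1-e^{-t}/6$.

For the remaining terms, if $m\ge K(p+t)$ with $K$ large, (A.3) gives
$$
\mathbb E\sum_{i:\,v_i>1}H_iv_ie^{v_i}\le m\,\widetilde{\mathbb E}\big(e^{2N/m};\,N>m\big)\le m\,e^{K_2p-m/(2K_2)}\le\frac{e^{-t}}6 .
$$
Their sum is thus at most one with probability at least $1-e^{-t}/6$. Combining these bounds with (C.2) proves the claim. ∎

### C.4 Proof of Lemma 1

Let $\Pi$ be the centered Gaussian law with density proportional to $\exp(-\gamma M\|g\|^2/4)$, and put
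$$f(g)=\ell(g)/4+\gamma M\min(1,\|g\|^2).$$
By hypothesis $\mathbb E\int e^fd\Pi\le1$. With probability at least $1-e^{-t}/2$, we therefore have $\log\int e^fd\Pi\le t+\log2$. On this event, the variational formula for relative entropy gives, for every Gaussian law $\Pi'$,
$$
\int f\,d\Pi'\le\mathrm{KL}(\Pi'\,\|\,\Pi)+t+\log2.\tag{C.4}
$$

Fix $\|h\|\le1$, and let $\Pi'$ be the law of $(h+g)/2$ with $g\sim\mu_M$. The formula for the divergence between Gaussian laws gives
$$
\mathrm{KL}(\Pi'\,\|\,\Pi)\le\frac{\gamma M}{16}\|h\|^2+\frac p2\log\frac8\gamma+2\log b .
$$
By concavity, $\int\ell\,d\Pi'\ge\{\ell(h)+\int\ell\,d\mu_M\}/2$. By symmetry of $g$, we have $\|h+g\|\ge\|h\|$ with probability at least $1/2$. Hence
$$
\int f\,d\Pi'\ge\frac18\Big\{\ell(h)+\int\ell\,d\mu_M+\gamma M\|h\|^2\Big\}.
$$
Substitute the last two displays into (C.4) and multiply by eight. ∎

## D Proof of Theorem 3

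Here $m=n$, $d\le b$ and $\iota(y,\infty)=1$.

### D.1 Existence

Take $t=1+\log(1/\alpha)$. For a large absolute constant $K_4$, Theorem 2 proves (i) when $B\le n/K_4$. Suppose instead that $B>n/K_4$. We may assume $B\ge1$ by enlarging $K_\alpha$. Put $M=n^2/B$, so that $M\ge K_\alpha^2p$.

Use the cells $\{k/B\le Z<(k+1)/B\}$ for integers $0\le k<B$. They satisfy (a) and (b) of Lemma A.4, by the same proof, and each has probability of order $1/B$. Since $n/B<K_4$, each cell contains at least two individuals with probability at least $cn^2/B^2$. Form one pair in every such cell.

Multinomial counts are negatively associated (Joag-Dev and Proschan, 1983). In particular, the expectation of a product of nonnegative nonincreasing functions of separate counts is at most the product of the expectations. Thus (C.1) gives
$$
\mathbb Ee^{\ell(h)/4}\le\exp\{-cM\min(1,\|h\|^2)\}.\tag{D.1}
$$

It remains to bound $Y=-\int\ell\,d\mu_M$, which is nonnegative by concavity. Let $i_j$ be the individual who fails at $u_j$, and let $i_j^*$ be the member of $R_j$ with the largest predictor. Let $G_{ii'}$ be half the variance of $h^\top(L_i-L_{i'})$ under $\mu_M$. Terms linear in $h$ integrate to zero, so Jensen's inequality gives
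$$
Y\le\sum_j\log\sum_{i\in R_j}Q_{j,\beta_0}(\{i\})e^{G_{ii_j^*}}\le\sum_j\sum_{i\in R_j}Q_{j,\beta_0}(\{i\})\big(e^{G_{ii_j^*}}-1\big).
$$
By Lemma A.1, the expectation of the right side is unchanged if each inner average is replaced by its term at $i=i_j$. That term vanishes unless $i_j$ fails before an individual of higher risk. For given $i,i'$ with $\eta_i<\eta_{i'}$, the probability that $i$ fails first is at most $e^{-B|Z_i-Z_{i'}|}$. Therefore
$$
\mathbb EY\le n^2\,\mathbb E\big(e^{-B|Z_1-Z_2|}G_{12}e^{G_{12}}\big).
$$

Now $G_{12}\le\{\chi^2_{p-1}+(Z_1-Z_2)^2/2\}/M$, where the two terms are independent and $M\ge8p$. Integrating first over the chi-squared variable and then over $Z_1-Z_2\sim N(0,2)$ gives
$$\mathbb EY\lesssim \frac{n^2p}{MB}=p.$$
So $Y\lesssim p/\alpha$ with probability at least $1-\alpha/2$. Lemma 1, (D.1) and $\log b\le p$ now give (i), exactly as in the proof of Theorem 2.

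### D.2 Nonexistence

If $n\le p$, the differences $L_i-L_1$ do not span $\mathbb R^p$, so there is no unique maximizer. Otherwise, for $K_\alpha\ge2$, the hypothesis of (ii) gives $n^2/B\le4p/K_\alpha^2$. It thus suffices to show that for $p\ge2$ and $B>0$,
$$
\mathbb P(\widehat\beta\text{ exists})\lesssim(1+n^2/B)/p.\tag{D.2}
$$
Like Ye et al. (2022), we use a Gaussian comparison inequality.

Put $Y_i=-\log A(0,T_i]=\eta_i-\varepsilon_i$. The $\varepsilon_i$ are logarithms of independent standard exponential variables and are independent of the covariates. Individuals fail in decreasing order of $Y_i$. Let $r_i=\frac12\min_{i'\ne i}|Y_i-Y_{i'}|$. Let $G$ be the $n\times(p-1)$ matrix of coordinates of the $L_{i\perp}$. It is standard Gaussian and independent of $(\eta_i,\varepsilon_i)_{i\le n}$.

Suppose some $g\in\omega^\perp$ with $|g|\le1$ satisfies $|(Gg)_i+\varepsilon_i|\le r_i$ for all $i$. Then the numbers $(\beta_0+g)^\top L_i$ are weakly ordered like the $Y_i$. Every factor of the partial likelihood is nondecreasing in the nonzero direction $\beta_0+g$, so $\widehat\beta$ does not exist.

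If there is no such $g$, separate the compact convex sets $\{Gg+\varepsilon:|g|\le1\}$ and $\prod_i[-r_i,r_i]$. This gives a unit vector $\lambda$ with
$$
|G^\top\lambda|+\psi(\lambda)<0,\qquad\text{where }\psi(\lambda)=\sum_ir_i|\lambda_i|-\lambda^\top\varepsilon .
$$
We use Gordon's inequality in the form given by Thrampoulidis et al. (2015, Theorem 3). For continuous $\psi$ and independent standard Gaussian vectors $\zeta\in\mathbb R^n$ and $\zeta'\in\mathbb R^{p-1}$, it states that
$$
\mathbb P\Big[\min_{|\lambda|=1}\{|G^\top\lambda|+\psi(\lambda)\}<0\Big]\le2\,\mathbb P\Big[|\zeta'|+\min_{|\lambda|=1}\{\zeta^\top\lambda+\psi(\lambda)\}\le0\Big].
$$
Apply this conditionally on $(\eta_i,\varepsilon_i)_{i\le n}$. The last minimum is at least $-\Theta^{1/2}$, where $\Theta=\sum_i(|\varepsilon_i-\zeta_i|-r_i)_+^2$.

Each $Y_{i'}$ has density at most $1/B$, so $\mathbb P(r_i\le x\mid\eta_i,\varepsilon_i,\zeta_i)\le4nx/B$. Consequently
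$$\mathbb E\Theta\le\frac{4n^2}{B}\,\mathbb E|\varepsilon_1-\zeta_1|^3\lesssim \frac{n^2}{B}.$$
The inequalities of Chebyshev and Markov give $\mathbb P(|\zeta'|^2\le\Theta)\le(8+2\mathbb E\Theta)/(p-1)$, which proves (D.2). ∎
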